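\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Monotone solutions to the Cahn-Hilliard equation \\ and the failure of De Giorgi's conjecture at fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the analogue of De Giorgi's conjecture for the equation
$-\Delta(-\Delta u+W'(u))+W''(u)(-\Delta u+W'(u))=0$
fails already in the plane. For smooth double-well potentials arbitrarily close to $\frac14(1-u^2)^2$ in $C^1$, we construct solutions that are strictly increasing in $x_2$, tend to $\pm1$ as $x_2\to\pm\infty$, and are not one-dimensional. If the limits are not prescribed, the potentials can be taken close in $C^2$. For the standard potential itself we find a monotone solution in $\R^3$ that is not one-dimensional, the monotonicity being strict outside one line. The energy of all these solutions grows linearly. This is optimal: in every dimension, strictly monotone solutions with sublinear energy growth solve the Allen-Cahn equation.
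\end{abstract}

\tableofcontents

\section{Introduction}

Phase transitions whose interfaces resist bending are commonly described by the equation
\begin{equation}\label{CH}
-\Delta(-\Delta u+W'(u))+W''(u)(-\Delta u+W'(u))=0\qquad\hbox{in }\R^n,
\end{equation}
which, as in \cite{MMR} and \cite{Ri}, we call the Cahn-Hilliard equation. The model potential is
$$
W_0(u)=\frac14(1-u^2)^2 .
$$
By a \emph{double-well potential} we mean an even function $W\in C^\infty(\R)$ that is positive in $(-1,1)$ and equals $W_0$ outside a compact subset of $(-1,1)$. We ask whether monotone solutions to \eqref{CH} must be \emph{one-dimensional}, that is, functions of $e\cdot x$ for some vector $e$.

We first review what happens for the Allen-Cahn equation
\begin{equation}\label{AC}
-\Delta u+W'(u)=0 .
\end{equation}
Its interfaces approximate minimal hypersurfaces. In analogy with Bernstein's problem, De Giorgi \cite{DG} conjectured that, for $W=W_0$ and $n\le8$, bounded solutions with $\partial_{x_n}u>0$ are one-dimensional. This was proved in \cite{GG} for $n=2$ and in \cite{AC} for $n=3$. In these two dimensions the result holds for \emph{every} smooth potential, see \cite{GG}, \cite{AAC}. Savin \cite{Sa} reached $n\le 8$ under the assumption
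\begin{equation}\label{limits}
\lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\qquad\hbox{for every }x'\in\R^{n-1},
\end{equation}
and counterexamples for $n\ge9$ were found in \cite{dPKW}. Recent preprints remove assumption \eqref{limits} for $n=4$ (\cite{CFFFS}, \cite{LLWWWW}) and up to $n=8$ (\cite{OAI}). Gibbons' conjecture, in which \eqref{limits} is uniform in $x'$ and no monotonicity is assumed, is true in all dimensions (\cite{BBG}, \cite{BHM}, \cite{Fa}). A version of it also holds for the fourth-order extended Fisher-Kolmogorov equation, see \cite{BH}.

\medskip

Equation \eqref{CH} is the Euler-Lagrange equation of
$$
\mathcal{W}(u;\Omega)=\int_\Omega\big(-\Delta u+W'(u)\big)^2dx ,
$$
which after scaling approximates the Willmore energy of the interface (\cite{BP}, \cite{RS}). Malchiodi, Mandel and Rizzi \cite{MMR} disproved the analogue of Gibbons' conjecture for \eqref{CH} with $W=W_0$. They constructed planar solutions $u_T$ whose interface follows a Willmore curve of large period $T$. They also showed that $\partial_{x_2}u_T\ge-CT^{-3}$, and left open whether $u_T$ is monotone, which would have disproved the analogue of De Giorgi's conjecture as well. We obtain monotone solutions by a different mechanism.

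\begin{theorem}\label{t:1}
For every $\eta>0$ there exist a double-well potential $W$, with
\begin{equation}\label{close3}
W=W_0\ \hbox{ outside }(-\eta,\eta),\qquad \|W-W_0\|_{C^1(\R)}<\eta,
\end{equation}
and a smooth solution $u:\R^2\to(-1,1)$ to \eqref{CH} which is not one-dimensional and satisfies
$$
\partial_{x_2}u>0\ \hbox{ in }\R^2,\qquad\quad\lim_{x_2\to\pm\infty}u(x_1,x_2)=\pm1\ \hbox{ for every }x_1\in\R .
$$
Moreover, for some unit vector $e$, one has $u(x)\to\pm1$ uniformly as $e\cdot x\to\pm\infty$.
\end{theorem}

This solution meets the hypotheses of De Giorgi and of Savin in one direction, and that of Gibbons in another. The potential is constant near the origin. If \eqref{limits} is dropped, as in the original conjecture, $W$ can be chosen with exactly three critical points, all non-degenerate.

\begin{theorem}\label{t:2}
For every $\eta>0$ there exist a double-well potential $W$, with
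\begin{equation}\label{close2}
\|W-W_0\|_{C^2(\R)}<\eta,
\end{equation}
and a smooth solution $u:\R^2\to(0,1)$ to \eqref{CH} which is not one-dimensional and satisfies $\partial_{x_2}u>0$ in $\R^2$.
\end{theorem}

In dimension three we can treat the standard potential, at the price of losing strict monotonicity on one line.

\begin{theorem}\label{t:3}
Let $W=W_0$. There exists a smooth solution $u:\R^3\to(-1,1)$ to \eqref{CH}, radial in $x'=(x_1,x_2)$ and odd in $x_3$, such that
$$
\partial_{x_3}u>0\ \hbox{ for }x'\ne0,\qquad u(0,x_3)=0,\qquad\lim_{|x'|\to\infty}u(x',x_3)=\tanh(x_3/\sqrt2).
$$
In particular, $u$ is monotone in $x_3$ and is not one-dimensional.
\end{theorem}

Adding dummy variables gives examples in all higher dimensions. Our last result identifies the energy growth at which such solutions first appear.

\begin{theorem}\label{t:4}
Let $n\ge2$, let $W$ be a double-well potential and let $u$ be a smooth solution to \eqref{CH}. Assume that $\partial_{x_n}u\ge0$, and that $\partial_{x_n}u$ does not vanish identically on any hyperplane $\{x_n=c\}$. If
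\begin{equation}\label{sublin}
\liminf_{R\to\infty}\frac1R\,\mathcal{W}(u;B_R)=0,
\end{equation}
then $u$ solves \eqref{AC}. On the other hand, the solutions in Theorems \ref{t:1}, \ref{t:2} and \ref{t:3} satisfy $\mathcal{W}(u;B_R)\le CR$ for $R\ge1$.
\end{theorem}

Under \eqref{sublin}, all the results on De Giorgi's conjecture quoted above therefore carry over to \eqref{CH}. This may be compared with the Bernstein theorems of \cite{CL}, \cite{LS} for entire Willmore graphs in $\R^3$, where the energy is assumed to be finite.

\medskip

All the proofs start from one identity (Lemma \ref{l:id}). It implies that every solution to the \emph{second-order} equation
\begin{equation}\label{red}
\Delta u-\frac{2}{x_1}\,\partial_{x_1}u=W'(u)
\end{equation}
that is smooth across $\{x_1=0\}$ solves \eqref{CH}. This is an exact phase-field version of the classical fact that minimal surfaces of hyperbolic space are Willmore surfaces, see \cite{Br}, \cite{BB}. Equation \eqref{red} has a maximum principle on each side of $\{x_1=0\}$, and the difficulty lies in joining the two sides smoothly.

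For Theorem \ref{t:3} axial symmetry takes care of this, and we can argue as for the saddle solution of \cite{DFP}. In the plane we start from one-dimensional solutions to \eqref{red} that do not solve \eqref{AC}. A first perturbation of $W_0$ makes them degenerate, with a positive kernel. We then view the variable along the interface as a time and reduce \eqref{red} to an ODE. This is the method of \cite{Ki}, \cite{VI}, used in \cite{PW} for the functionalized Cahn-Hilliard equation. Because of the singular coefficient in \eqref{red}, a second and much smaller perturbation of the potential acts on the ODE through a fractional derivative. This lets us prescribe its nonlinearity up to a small error, and so create a heteroclinic orbit.

\begin{remark}
We do not settle the planar case for $W=W_0$, nor do we obtain a counterexample for $W_0$ that is strictly monotone everywhere. By Theorem \ref{t:2}, one-dimensional symmetry of bounded, strictly monotone solutions cannot be stable under $C^2$-small perturbations of $W_0$ in any dimension $n\ge2$.
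\end{remark}

Section \ref{s:second} contains the basic identity and the proofs of Theorem \ref{t:3} and of the first part of Theorem \ref{t:4}; the energy bounds are checked along with each construction. One-dimensional profiles are studied in Section \ref{s:prof}. In Section \ref{s:red} we carry out the reduction and prove Theorems \ref{t:1} and \ref{t:2}. Two technical results used there are proved in Section \ref{s:tech}, and the first perturbation of $W_0$ is constructed in the Appendix.

\section{A second-order equation}\label{s:second}

\subsection{The basic identity}

Given a smooth function $u$ on $\R^n$, we set
$$
v:=-\Delta u+W'(u),\qquad L:=-\Delta+W''(u),
$$
so that \eqref{CH} reads $Lv=0$.

\begin{lemma}\label{l:id}
For $i=1,\dots,n$ one has $L(2\partial_{x_i}u+x_iv)=x_i\,Lv$. In particular, if $u\in C^\infty(\R^n)$ solves \eqref{red} for $x_1\neq0$, then it solves \eqref{CH}.
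\end{lemma}

\begin{proof}
Differentiating the definition of $v$ gives $L\partial_{x_i}u=\partial_{x_i}v$, while $L(x_iv)=x_iLv-2\partial_{x_i}v$. Equation \eqref{red} says that $2\partial_{x_1}u+x_1v=0$. Hence $x_1Lv=0$, and $Lv=0$ by continuity.
\end{proof}

The functions $v$ and $2\partial_{x_i}u+x_iv$ correspond to components of the conformal Gauss map of \cite{Br}.

\subsection{Proof of Theorem \ref{t:3}}

Write $r=|x'|$, $y=x_3$. For $u=u(r,y)$, equation \eqref{red} becomes
\begin{equation}\label{axial}
u_{rr}-\frac1r u_r+u_{yy}=u^3-u .
\end{equation}
If $u=r^2p$, then $u_{rr}-u_r/r=r^2(p_{rr}+3p_r/r)$. It is therefore enough to find a smooth solution, radial in $z$, to the regular equation
\begin{equation}\label{eq:p}
\Delta p+p-|z|^4p^3=0,\qquad (z,y)\in\R^4\times\R ,
\end{equation}
and to set $u(x)=(x_1^2+x_2^2)\,p(x_1,x_2,0,0,x_3)$.

\medskip

\textit{Step (i): comparison.} Let $p_1$ be a positive subsolution to \eqref{eq:p} in a ball, vanishing on its boundary, and let $p_2$ be a solution that is positive on the closed ball. The quotient $\sigma=p_1/p_2$ satisfies
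$\mathrm{div}(p_2^2\nabla\sigma)\ge|z|^4p_2^4\,\sigma(\sigma^2-1)$.
The maximum principle in $\{\sigma>1\}$ gives $p_1\le p_2$.

\medskip

\textit{Step (ii): existence and monotonicity.} The $C^{1,1}$ function $\bar p$, equal to $2-|z|^2$ for $|z|\le1$ and to $|z|^{-2}$ for $|z|\ge1$, is a supersolution to \eqref{eq:p}. Let $D_k$ be the ball with centre $(0,k+1/k)$ and radius $k$. Then $\overline{D_k}\subset D_{k+1}$, and these balls exhaust $\{y>0\}$. For large $k$ the first Dirichlet eigenvalue of $D_k$ is less than $1$, so small multiples of the first eigenfunction are subsolutions. We obtain solutions $0<p_k\le\bar p$ in $D_k$ vanishing on $\partial D_k$.

By Step (i), the $p_k$ increase to a solution $p$ in $\{y>0\}$ that lies below every positive solution in this half-space. Comparing $p$ with $p(Oz,y+\tau)$, for $O\in O(4)$ and $\tau\ge0$, shows that $p$ is radial in $z$ and non-decreasing in $y$. Since $p_k\le2$ and $-\Delta p_k\le2$, we also have $p\le3y-y^2$ for $0<y<1$. Hence the odd extension of $p$ is a smooth entire solution to \eqref{eq:p}, and $p_y>0$ by the strong maximum principle.

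By Lemma \ref{l:id}, $u$ solves \eqref{CH}. Moreover $|u|\le r^2\bar p\le1$ and $u_y>0$ for $r>0$, so $|u|<1$.

\medskip

\textit{Step (iii): behaviour at infinity.} Fix $R_0$ such that balls of radius $R_0$ in $\R^5$ have first eigenvalue $1/2$. For $|z_0|=r_0\ge R_0$, let $\varphi_1$ be the first eigenfunction of $B_{R_0}((z_0,R_0+1))$, with maximum $1$. Then $\varphi_1/(8r_0^2)$ is a subsolution, so $u(r_0,R_0+1)\ge1/8$. Any limit of $u(r_k+\cdot,\cdot)$, with $r_k\to\infty$, is thus a non-zero bounded solution to \eqref{AC} in $\R^2$, odd and non-decreasing in $y$. By the strong maximum principle and \cite{GG} it is one-dimensional, and so it equals $\tanh(y/\sqrt2)$.

Finally, $\nabla u$ is bounded, by elliptic estimates for \eqref{eq:p} near the axis and for \eqref{axial} away from it. We have $v=-2u_r/r$, and \eqref{axial} gives
$$
\frac{u_r^2}{r}=\partial_r\Big(\frac{u_r^2-u_y^2}{2}-W_0(u)\Big)+\partial_y(u_ru_y).
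$$
Integrating over $(0,R)\times(-R,R)$ yields $\mathcal{W}(u;B_R)\le CR$. \qed

\subsection{Solutions with sublinear energy growth}

We prove the first part of Theorem \ref{t:4}. As in \cite{BCN} and \cite{AC}, we consider the quotient of two elements in the kernel of $L$.

Suppose that $v\not\equiv0$. Replacing $u$ by $-u(x',-x_n)$ if necessary, we may assume that $\Omega=\{v>0\}$ is not empty. By Lemma \ref{l:id}, $w=2\partial_{x_n}u+x_nv$ solves $Lw=0$. Hence $\rho=w/v$ satisfies
$$
\mathrm{div}(v^2\nabla\rho)=0,\qquad\rho\ge x_n\qquad\hbox{in }\Omega .
$$
Fix $c\in\R$ and let $\sigma=(c-\rho)_+$, so that $\sigma\le3R$ in $\Omega\cap B_{2R}$ for $R\ge|c|$. Let $\xi\ge0$ be Lipschitz with compact support in $\Omega$. Testing with $\sigma\xi^2$ and with $\min\{\sigma,1\}\xi$, we find
\begin{equation}\label{cacc}
\int v^2|\nabla\sigma|^2\xi^2\le4\int v^2\sigma^2|\nabla\xi|^2,\qquad
\int_{\{0<\sigma<1\}}v^2|\nabla\sigma|^2\xi\le\int v^2|\nabla\sigma||\nabla\xi| .
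\end{equation}
We take $\xi=\zeta\xi_\eps$, where $\zeta$ is a cut-off function and $\xi_\eps=\min\{1,(v/\eps-1)_+\}$. The terms containing $\nabla\xi_\eps$ disappear as $\eps\to0$, because
$$
\int_{B_{2R}}v^2|\nabla\xi_\eps|^2\le4\int_{B_{2R}\cap\{\eps<v<2\eps\}}|\nabla v|^2\to0 .
$$
The first inequality in \eqref{cacc} then gives $\int_{\Omega\cap B_R}v^2|\nabla\sigma|^2\le C\,\mathcal{W}(u;B_{2R})$. Inserting this in the second one, by the Cauchy-Schwarz inequality,
$$
\int_{\Omega\cap B_{R/2}\cap\{c-1<\rho<c\}}v^2|\nabla\rho|^2\le\frac CR\,\mathcal{W}(u;B_{2R}).
$$
By \eqref{sublin}, and since $c$ is arbitrary, $\rho$ is locally constant in $\Omega$. So for some $c_0$ the function $w-c_0v$ vanishes on an open set, and by unique continuation for $L$ it vanishes everywhere. Thus $2\partial_{x_n}u=(c_0-x_n)v$ is zero on $\{x_n=c_0\}$, contrary to our assumption. \qed

\section{One-dimensional profiles}\label{s:prof}

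From now on we work in the plane with coordinates $(s,t)$. We write $f=W'$, $f_0=W_0'$, and \eqref{red} takes the form
\begin{equation}\label{eq:D}
\D u:=u_{ss}+u_{tt}-\frac2t\,u_t=f(u).
\end{equation}
The following maximum principle holds, by reflection, also in $\{t<-T\}$.

\begin{lemma}\label{l:mp}
Let $T>0$, let $c\ge1/2$ be a bounded function on $\{t>T\}$, and let $\phi\in W^{2,2}_{loc}(\{t>T\})$ be continuous up to the boundary, with $|\phi|\le C(1+t)e^{|s|/4}$.
\begin{itemize}
\item[(i)] If $\D\phi\le c\phi$, and $\phi$ is non-negative (positive) on $\{t=T\}$, then $\phi$ is non-negative (positive).
\item[(ii)] If $\phi$ is bounded and $\D\phi=c\phi$, then $|\phi|+|\nabla\phi|\le Ce^{-t/2}$ for $t\ge T+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add to $\phi$ a small multiple of the supersolution $\cosh(s/2)\cosh(t/2)$, and use the weak and then the strong maximum principle. For (ii), compare with multiples of $(1+t/\sqrt2)e^{-t/\sqrt2}$, which solves $\D\phi=\phi/2$, and apply interior estimates.
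\end{proof}

\subsection{Existence of profiles}

Let $m\in\{2,3\}$. A \emph{profile of order $m$} is a smooth solution $U=U(t)$ to \eqref{eq:D}, even if $m=2$ and odd if $m=3$, such that $U'>0$ in $(0,\infty)$, $U(+\infty)=1$ and
\begin{equation}\label{expU}
U(t)=a+\beta t^m+O(t^{m+2})\quad\hbox{as }t\to0,\qquad\beta>0 .
\end{equation}
Here $a\in(0,1)$ if $m=2$, and $a=0$ if $m=3$. We will use $m=3$ for Theorem \ref{t:1} and $m=2$ for Theorem \ref{t:2}. Setting $V=U'/t$ and $q=f'(U)$, we have
\begin{equation}\label{eq:V}
tV'-V=f(U),\qquad V''=qV .
\end{equation}
The function $q$ is even, and by Lemma \ref{l:mp}, applied to $1-U$, it tends to $2$ exponentially.

\begin{lemma}\label{l:prof}
The potential $W_0$ admits a profile of order $2$ and a profile of order $3$.
\end{lemma}

\begin{proof}
Consider the regular system $U'=tV$, $V''=f_0'(U)V$, with data
$$
(U,V,V')(0)=\begin{cases}(\lambda,\lambda-\lambda^3,0),\quad\lambda\in(0,1),&\hbox{if }m=2,\\ (0,0,\lambda),\quad\lambda\in(0,\infty),&\hbox{if }m=3.\end{cases}
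$$
The quantity $tV'-V-f_0(U)$ is constant, hence zero. So $U$ solves \eqref{eq:D}, has the right parity and satisfies \eqref{expU}. Let $t_*\le\infty$ be the first positive time at which $V=0$ or $U=1$. If $V(t_*)=0$, then $V'(t_*)\ne0$, so $f_0(U(t_*))\neq0$ and $U(t_*)<1$. The two alternatives are therefore exclusive and transversal, and they define disjoint open sets of parameters.

The first alternative occurs for small $\lambda$, since $V/\lambda$ tends to $\cos t$ or to $\sin t$. The second occurs for $m=2$ and $\lambda\ge1/\sqrt3$, since then $V$ is convex and non-decreasing. It also occurs for $m=3$ and $\lambda>1$: as $f_0'\ge-1$, Sturm's comparison gives $V\ge\lambda\sin t$ up to $\min\{t_*,\pi\}$, and $U$ reaches $1$ before $\pi/2$.

By connectedness, $t_*=\infty$ for some $\lambda$. Then $U$ increases to a limit in $(0,1]$. From $(V/t)'=f_0(U)/t^2$ and $V>0$ we get $V(t)\ge t\int_t^\infty|f_0(U)|\tau^{-2}d\tau$. Since $U$ is bounded, the limit must be $1$.
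\end{proof}

\subsection{The linearized problem}

Given a profile $U$, consider the equation
\begin{equation}\label{eq:psi}
\psi''-\frac2t\,\psi'=q\psi .
\end{equation}
It has a smooth even solution $1-q(0)t^2/2+\dots$ and a smooth odd solution $t^3+\dots$. To see this, solve the regular system $\psi'=t\varpi$, $\varpi''=q\varpi+(q'/t)\psi$, for which $t\varpi'-\varpi-q\psi$ is constant. Hence every solution on $(0,\infty)$ extends smoothly to $\R$.

The substitution $\psi=t\chi$ turns \eqref{eq:psi} into $\chi''=(q+2/t^2)\chi$. Accordingly, we define
$$
H=\{\chi\in H^1(\R):\chi(0)=0\},\qquad b(\chi,\xi)=\int_\R\Big(\chi'\xi'+\Big(q+\frac2{t^2}\Big)\chi\xi\Big)dt .
$$
The form $b$ is bounded on $H$ by Hardy's inequality. Since $V$ solves \eqref{eq:V} and does not vanish for $t\ne0$, we have $\int(\chi'^2+q\chi^2)\ge0$ on $H$. Thus $b(\chi,\chi)\ge2\int\chi^2/t^2$, and since $q\to2$ at infinity we obtain
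\begin{equation}\label{coer}
b(\chi,\chi)\ge c\,\|\chi\|^2_{H^1}\qquad\hbox{for all }\chi\in H .
\end{equation}

Let $\psi$ be the non-trivial solution to \eqref{eq:psi} that decays exponentially as $t\to+\infty$; it is unique up to a factor. If $\psi(t_0)=0$ for some $t_0\ge0$, then $\chi=\mathbf{1}_{\{t>t_0\}}\psi/t$ belongs to $H$ and $b(\chi,\chi)=0$, against \eqref{coer}. So we can normalize
$$
\psi(0)=1,\qquad\psi>0\ \hbox{ in }[0,\infty).
$$
In general $\psi$ need not decay as $t\to-\infty$. The next result, proved in the Appendix, shows that this can be arranged.

\begin{proposition}\label{p:deg}
Let $m\in\{2,3\}$ and $\eta>0$. There exist a double-well potential $W$, satisfying \eqref{close3} if $m=3$ and \eqref{close2} if $m=2$, and a profile $U$ of order $m$ for $W$, such that
\begin{itemize}
\item[(i)] $f$ is affine near $a$, and $f\equiv0$ near $a=0$ if $m=3$;
\item[(ii)] $\psi$ is even;
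\item[(iii)] $\displaystyle\kappa:=\int_\R(\psi'^2+q\psi^2)\,dt=-2\int_\R\frac{\psi\psi'}{t}\,dt$ is positive.
\end{itemize}
\end{proposition}

\section{The centre manifold reduction}\label{s:red}

In this section and in the next one, $f$, $U$, $q$ and $\psi$ are fixed as in Proposition \ref{p:deg}. We look for a solution of the form $U+\phi$, where $\phi$ is close to $A(s)\psi(t)$ and $A$ is small and slowly increasing.

\subsection{The auxiliary equation}

For functions on $\R^2$ and $\mu\ge0$ we set
$$
\|\phi\|_\mu=\sup_{s,t}e^{-\mu|s|}|\phi(s,t)|,\qquad
N_\mu(g)=\sup_s\,e^{-\mu|s|}\Big(\sup_t|g(s,t)|+\int_\R\frac{|g(s,t)|}{t^2}\,dt\Big),
$$
$$
\Pi g(s)=-\frac1\kappa\int_\R\frac{g(s,t)\psi(t)}{t^2}\,dt .
$$
The linear theory is contained in the following statement, whose proof is in Section \ref{s:tech}.

\begin{proposition}\label{p:lin}
There exist $\mu\in(0,1/4]$, $C>0$ and a linear operator $\K$, defined on the continuous functions $g$ that vanish in some strip around $\{t=0\}$ and satisfy $N_\mu(g)<\infty$, with the following properties.
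\begin{itemize}
\item[(i)] $\K g$ is continuous, $\|\K g\|_\mu\le CN_\mu(g)$ and $\|\K g\|_0\le CN_0(g)$.
\item[(ii)] $\K$ commutes with translations in $s$ and with the map $(s,t)\mapsto(-s,-t)$.
\item[(iii)] If $A''=\Pi g$, then $\phi=A\psi+\K g$ belongs to $W^{2,2}_{loc}(\R^2)$, is smooth near $\{t=0\}$, and solves $\D\phi-q\phi=g$ for $t\neq0$.
\end{itemize}
\end{proposition}

We now perturb the potential a second time. Let $\Lambda=1+2\max\psi$ and $h\in C_c^\infty((\Lambda+1,\Lambda+2))$. For small $\delta>0$ define
$$
f_\delta(u)=f(u)+\delta^2h\Big(\frac{u-a}{\delta}\Big)-\delta^2h\Big(\frac{-u-a}{\delta}\Big),\qquad W_\delta(u)=\int_1^uf_\delta .
$$
The function $f_\delta$ is odd, differs from $f$ only near $\pm a$, and $f_\delta-f\to0$ in $C^1$. Hence for small $\delta$ the function $W_\delta$ is a double-well potential that still satisfies \eqref{close3} or \eqref{close2}. Below, $c$ and $C$ are independent of $\delta$, and of $h$ in a bounded subset of $C^2$.

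Let $\hat\phi$ be the truncation of $\phi$ to $[-\Lambda\delta,\Lambda\delta]$, and set
$$
G(t,\phi)=f_\delta(U(t)+\hat\phi)-f(U(t))-q(t)\hat\phi .
$$
If $|\phi|\le\Lambda\delta$, the equation $\D(U+\phi)=f_\delta(U+\phi)$ is equivalent to $\D\phi-q\phi=G(t,\phi)$. Since $f_\delta=f$ is affine for $|u-a|\le(\Lambda+1)\delta$, by \eqref{expU} we have
\begin{equation}\label{estG}
G=0\ \hbox{ for }|t|\le c\,\delta^{1/m};\qquad |\partial_\phi^jG|\le C\delta^{2-j}\ \hbox{ for }|\phi|<\Lambda\delta,\ j=0,1,2 .
\end{equation}
Define $\omega>0$ by $\omega^2=\delta^{1-1/m}$. Writing $G(\phi)$ for $G(t,\phi(s,t))$, we deduce that
\begin{equation}\label{estG2}
N_0(G(\phi))\le C\delta\omega^2,\qquad N_\mu(G(\phi_1)-G(\phi_2))\le C\omega^2\|\phi_1-\phi_2\|_\mu .
\end{equation}

Given $(A_0,A_1)\in\R^2$, consider the system
\begin{equation}\label{aux}
\phi=A\psi+\K G(\phi),\qquad A''=\Pi G(\phi),\qquad A(0)=A_0,\quad A'(0)=A_1 .
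\end{equation}
Integrating the equation for $A$ turns this into a fixed point problem for $\phi$. By \eqref{estG2} and Proposition \ref{p:lin}, for small $\delta$ the corresponding map is a contraction on the continuous functions with $\|\phi\|_\mu<\infty$. So \eqref{aux} has a unique solution. It depends continuously on $h$, and it is Lipschitz in $(A_0,A_1)$ uniformly in $\delta$. The function $\Psi(A_0,A_1):=(\K G(\phi))(0,\cdot)$ then satisfies
\begin{equation}\label{estPsi}
\|\Psi\|_{L^\infty(\R)}\le C\delta\omega^2,\qquad\Psi:\R^2\to L^\infty(\R)\ \hbox{ is }C\omega^2\hbox{-Lipschitz}.
\end{equation}
By uniqueness and invariance under translations, for all $s$
\begin{equation}\label{ode}
\phi(s,\cdot)=A(s)\psi+\Psi(A(s),A'(s)),\qquad A''=F(A,A'),
\end{equation}
where $F(A_0,A_1)=\Pi G(A_0\psi+\Psi(A_0,A_1))$. Since $F$ is Lipschitz, every solution to $A''=F(A,A')$ arises from \eqref{aux}.

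If $m=3$, then $G(-t,-\phi)=-G(t,\phi)$. Hence $(-\phi(-s,-t),-A(-s))$ solves \eqref{aux} with data $(-A_0,A_1)$, and
\begin{equation}\label{oddF}
F(-A_0,A_1)=-F(A_0,A_1)\qquad\hbox{if }m=3 .
\end{equation}

\begin{lemma}\label{l:lift}
Let $\delta$ be small and let $A:\R\to[-2\delta,2\delta]$ solve $A''=F(A,A')$. Then $u=U+A\psi+\Psi(A,A')$ is smooth, satisfies $|u-U|<\Lambda\delta$, and solves both $\D u=f_\delta(u)$ and \eqref{CH} with potential $W_\delta$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{estPsi}, so the truncation has no effect. By Proposition \ref{p:lin}, $u$ is smooth near $\{t=0\}$ and solves $\D u=f_\delta(u)$. Elliptic regularity gives smoothness elsewhere, and Lemma \ref{l:id} applies.
\end{proof}

\subsection{The reduced equation}

We rescale by $A(s)=\delta\alpha(\omega s)$, and obtain
$$
\alpha''=F_\delta(\alpha,\alpha'),\qquad F_\delta(\alpha_0,\alpha_1)=\frac{F(\delta\alpha_0,\delta\omega\alpha_1)}{\delta\omega^2}.
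$$
For $|\alpha|\le2$ define
\begin{equation}\label{kh}
k_h(\alpha)=-\frac1\kappa\int_\R h(\alpha+\beta\tau^m)\frac{d\tau}{\tau^2}=-c_m\int h(z)\,(z-\alpha)^{-1-1/m}dz ,
\end{equation}
where $c_m>0$ comes from the change of variable. Let $K_h(\alpha)=k_h(\alpha)$ if $m=2$, and $K_h(\alpha)=k_h(\alpha)-k_h(-\alpha)$ if $m=3$. We denote by $\|\cdot\|_{Lip}$ the sum of the supremum norm and of the Lipschitz constant on $[-2,2]\times\R$.

\begin{lemma}\label{l:limit}
One has $\|F_\delta-K_h\|_{Lip}\to0$ as $\delta\to0$, uniformly for $h$ bounded in $C^2$. Moreover, the functions $k_h$ are dense in $C^1([-2,2])$.
\end{lemma}

\begin{proof}
For $A_0=\delta\alpha$, $|\alpha|\le2$, we split $G(t,A_0\psi+\Psi)$ into three terms:
$$
\Psi\int_0^1\partial_\phi G(t,A_0\psi+r\Psi)\,dr\;+\;\big[f(U+A_0\psi)-f(U)-qA_0\psi\big]\;+\;(f_\delta-f)(U+A_0\psi).
$$
By \eqref{estG} and \eqref{estPsi}, the first term is bounded by $C\delta^2\omega^2$, is $C\delta\omega^2$-Lipschitz in $(A_0,A_1)$, and vanishes for $|t|\le c\,\delta^{1/m}$. Applying $\Pi$ costs a factor $C\delta^{-1/m}$, so its contribution to $F_\delta$ has norm $O(\omega^2)$.

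The second term vanishes for $t$ in a fixed neighbourhood of $0$, and is $O(\delta^2)$ together with its $\alpha$-derivative. It contributes $O(\delta/\omega^2)=O(\delta^{1/m})$.

In the third term we set $t=\delta^{1/m}\tau$. The first summand of $f_\delta-f$ contributes
$$
-\frac1\kappa\int_\R h\Big(\frac{U(\delta^{1/m}\tau)-a}{\delta}+\alpha\,\psi(\delta^{1/m}\tau)\Big)\psi(\delta^{1/m}\tau)\frac{d\tau}{\tau^2}.
$$
The integrand is supported in a fixed compact subset of $\R\setminus\{0\}$, so by \eqref{expU} this tends to $k_h$ in $C^1([-2,2])$. The second summand vanishes if $m=2$, and in the same way gives $-k_h(-\alpha)$ if $m=3$.

For the density, let $h$ in \eqref{kh} approximate the derivatives of a Dirac mass at $z_0=\Lambda+3/2$. We find that the closure of the linear space $\{k_h\}$ contains $(z_0-\alpha)^{-1-1/m}P\big((z_0-\alpha)^{-1}\big)$ for every polynomial $P$. These functions are dense in $C^1([-2,2])$ by Weierstrass' theorem.
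\end{proof}

We will also need the persistence of a heteroclinic orbit under Lipschitz perturbations. It is proved in Section \ref{s:tech}.

\begin{lemma}\label{l:ode}
There exist $\eta_0,C_0>0$ with the following property. Let $E_\lambda(\alpha_0,\alpha_1)$, $|\lambda|\le1/10$, be continuous in all variables, with $\|E_\lambda\|_{Lip}\le\eta_0$. Then for some $\lambda$ the equation
$$
\alpha''=\alpha^3-\alpha+\lambda+E_\lambda(\alpha,\alpha')
$$
has a solution on $\R$ joining two equilibria $-2<\alpha_-<\alpha_+<2$, with
$$
\alpha'>0,\qquad|\alpha''|+\min_\pm|\alpha-\alpha_\pm|\le C_0\,\alpha' .
$$
If $E_0$ is odd in $\alpha_0$, one can take $\lambda=0$.
\end{lemma}

If $m=2$, we choose $h_0,h_1$ such that $k_{h_0}$ and $k_{h_1}$ are within $\eta_0/4$ of $\alpha^3-\alpha$ and of $1$ in $C^1$, and we take $h=h_0+\lambda h_1$. If $m=3$, we choose $h$ with $k_h$ within $\eta_0/4$ of $(\alpha^3-\alpha)/2$, and we use \eqref{oddF}. In both cases Lemmas \ref{l:limit} and \ref{l:ode} give, for every small $\delta$, a function $h$ bounded in $C^2$ independently of $\delta$, and a solution to $A''=F(A,A')$ joining two equilibria $-2\delta<A_-<A_+<2\delta$, with
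\begin{equation}\label{het}
A'>0,\qquad|A''|\le C_0A',\qquad\min_\pm|A-A_\pm|\le C_0\,\omega^{-1}A' .
\end{equation}

\subsection{Proof of Theorems \ref{t:1} and \ref{t:2}}

Let $u$ be the solution associated to $A$ by Lemma \ref{l:lift}. Fix $T\ge2$, independent of $\delta$, so large that $f_\delta'\ge1$ on $[U(T)-\Lambda\delta,\infty)$ for all small $\delta$. We may assume that $|u|<1$ for $|t|\le T$.

\medskip

\textit{Step (i): limits and energy.} In $\{t>T\}$ we have $\D(1-u)=c\,(1-u)$ with $c\ge1$. By Lemma \ref{l:mp}, $u<1$ there, and $1-u$ and $\nabla u$ decay exponentially, uniformly in $s$. The same holds in $\{t<-T\}$ if $m=2$, and with $u$ replaced by $-u$ if $m=3$. Thus $|u|<1$, and $u>a-\Lambda\delta>0$ if $m=2$.

In the strip $|t|<c\,\delta^{1/m}$, equation \eqref{CH} for $u$ is linear with constant coefficients, so $u$ has bounded derivatives in a smaller strip. Hence $v=-2u_t/t$ is bounded and decays exponentially in $|t|$, which gives $\mathcal{W}(u;B_R)\le C_\delta R$.

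\medskip

\textit{Step (ii): monotonicity in $s$.} By \eqref{estPsi}, \eqref{ode} and \eqref{het},
$$
|u_s-A'\psi|\le C\omega^2(A'+|A''|)\le C\omega^2A' .
$$
Since $\psi$ is positive, for small $\delta$ we get
\begin{equation}\label{us}
u_s(s,t)\ge c\,A'(s)>0\qquad\hbox{for }|t|\le T .
\end{equation}
The function $u_s$ is bounded and solves $\D u_s=f_\delta'(u)u_s$, so Lemma \ref{l:mp} gives $u_s>0$ in $\R^2$.

If $u$ were one-dimensional, it would be constant on a family of parallel lines. Since $u_s>0$, the coordinate $t$ would be unbounded above on each of them, and Step (i) would give $u\equiv1$. Hence $u$ is not one-dimensional. For $m=2$ and $(x_1,x_2)=(t,s)$, this proves Theorem \ref{t:2}.

\medskip

\textit{Step (iii): monotonicity in an oblique direction.} Let $m=3$. We claim that
\begin{equation}\label{claim}
u_t\ge-C_\delta\,u_s\qquad\hbox{in }\R^2 .
\end{equation}
On $\{|t|=T\}$, interior estimates for $u-U$ give $u_t=U'(T)+O(\delta)>0$. Moreover $\D u_t=(f_\delta'(u)-2/t^2)u_t$, so $u_t>0$ for $|t|\ge T$ by Lemma \ref{l:mp}.

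For $|t|\le T$ we compare $u$ with the solutions $U_\pm=U+\phi_\pm$ associated to the equilibria $A_\pm$, which depend only on $t$. We have
$$
\Big(\frac{\phi_\pm'}{t^2}\Big)'=\frac{q\phi_\pm+G(t,\phi_\pm)}{t^2},\qquad\frac{\phi_\pm'}{t^2}\to0\ \hbox{ as }|t|\to\infty .
$$
Since $q$ vanishes near $t=0$, by \eqref{estG2} the right-hand side has $L^1$ norm $O(\delta)$. Hence $|\phi_\pm'|\le C\delta t^2$. As $U'\ge ct^2$ on $[-T,T]$, we conclude that $U_\pm'\ge0$ there for small $\delta$. We now fix $\delta$.

Let $s\in\R$, and choose the sign that minimizes $|A(s)-A_\pm|$. By \eqref{het}, $A'\le CA'(s)$ on $[s-1,s+1]$. Therefore, by \eqref{estPsi}, \eqref{ode} and \eqref{het},
$$
|u-U_\pm|\le C(|A-A_\pm|+A')\le C_\delta A'(s)\qquad\hbox{in }[s-1,s+1]\times\R .
$$
The difference $u-U_\pm$ is biharmonic for $|t|<c\,\delta^{1/3}$, because $f_\delta$ vanishes near the values taken there by $u$ and $U_\pm$. For $|t|>c\,\delta^{1/3}/2$ it solves a homogeneous linear elliptic equation of second order with bounded coefficients. Interior gradient estimates give
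$$
u_t(s,t)\ge U_\pm'(t)-C_\delta A'(s)\ge-C_\delta A'(s)\qquad\hbox{for }|t|\le T,
$$
and \eqref{claim} follows from \eqref{us}.

By \eqref{claim}, $u_s\cos\vartheta+u_t\sin\vartheta>0$ in $\R^2$ for a small $\vartheta>0$. Along every line with direction $(\cos\vartheta,\sin\vartheta)$ the coordinate $t$ runs from $-\infty$ to $+\infty$, so $u$ goes from $-1$ to $1$ by Step (i). Since \eqref{CH} is invariant under rotations, we can take this direction as the $x_2$-axis. Theorem \ref{t:1} follows, with $e$ the direction of the $t$-axis. \qed

\section{Proofs of the technical results}\label{s:tech}

\subsection{Proof of Proposition \ref{p:lin}}

\textit{Step (i): definition of $\K$.} By Hardy's inequality, $\int|\chi/t|\,dt\le C\|\chi\|_{H^1}$ on $H$. In particular $\ell(\chi)=\int\chi\psi/t\,dt$ is a bounded functional on $H$. Consider functions $\chi\in L^2_{loc}(\R;H)$ with $\chi_s\in L^2_{loc}(\R;L^2(\R))$ and $\ell(\chi)\in H^1_{loc}(\R)$, and set
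$$
\mathcal{B}(\chi,\xi)(s)=b(\chi,\xi)+\int_\R\chi_s\xi_s\,dt+\frac1\kappa\,\ell(\chi)'\,\ell(\xi)' .
$$
By \eqref{coer}, and because $\kappa>0$, those with $\|\chi\|_X^2=\int e^{-4\mu|s|}\mathcal{B}(\chi,\chi)\,ds<\infty$ form a Hilbert space $X$.

Let $\tilde g=g-(\Pi g)\psi$, so that $\|\tilde g\|_\mu\le CN_\mu(g)$. We look for $\chi\in X$ such that
\begin{equation}\label{weak}
\int_\R\mathcal{B}(\chi,\xi)\,ds=-\iint_{\R^2}\frac{\tilde g\,\xi}{t}\,ds\,dt\qquad\hbox{for all }\xi\in X\hbox{ with compact support in }s.
\end{equation}
Such functions $\xi$ are dense in $X$. Replacing $\xi$ by $e^{-4\mu|s|}\xi$, the right-hand side becomes a functional on $X$ of norm at most $C_\mu N_\mu(g)$. The left-hand side becomes the scalar product of $X$, up to an error bounded by $C\mu\|\chi\|_X\|\xi\|_X$. Fixing $\mu$ small, the Lax-Milgram theorem gives a unique solution, with $\|\chi\|_X\le CN_\mu(g)$. We define
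$$
\K g=t\chi+\kappa^{-1}\ell(\chi)\,\psi .
$$
Property (ii) follows from uniqueness in \eqref{weak}. For $t\ne0$, equation \eqref{weak} says that
$$
\chi_{ss}+\chi_{tt}-\Big(q+\frac2{t^2}\Big)\chi+\frac1\kappa\,\ell(\chi)''\,\frac\psi t=\frac{\tilde g}{t},
$$
that is, $(\D-q)\K g=\tilde g$. Since $(\D-q)(A\psi)=A''\psi$, the function $\phi$ in (iii) solves $\D\phi-q\phi=g$ for $t\ne0$.

\medskip

\textit{Step (ii): regularity across $\{t=0\}$.} Write $\phi=\gamma(s)\psi+t\chi$, where $\gamma=A+\kappa^{-1}\ell(\chi)$. Then
$$
p:=\phi_t/t=\gamma\psi'/t+\chi_t+\chi/t\in L^2_{loc}(\R^2).
$$
Let $S$ be a strip around $\{t=0\}$ in which $g=0$ and $q$ equals a constant $q_*$. We claim that, in the sense of distributions,
\begin{equation}\label{across}
\Delta\phi=2p+q\phi+g\ \hbox{ in }\R^2,\qquad\Delta p=q_*p\ \hbox{ in }S .
\end{equation}
This implies that $\phi\in W^{2,2}_{loc}$, and that $p$ and then $\phi$ are smooth in $S$.

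By linearity and translation invariance, it is enough to prove \eqref{across} after a convolution in $s$. So we assume that $s\mapsto\chi(s,\cdot)\in H$ is smooth. In $S\setminus\{t=0\}$ we have
$$
tp_t-p=q_*\phi-\phi_{ss}=q_*\gamma-\gamma''+O(|t|^{3/2}),
$$
because elements of $H$ are $O(|t|^{1/2})$. Differentiating the first equality in $t$ gives $\Delta p=q_*p$ for $t\ne0$. Dividing by $t^2$ and integrating gives
$$
p=\gamma''-q_*\gamma+c_\pm(s)\,t+O(|t|^{3/2}),\qquad p_t\to c_\pm(s)\qquad\hbox{as }t\to0^\pm .
$$
Thus $\phi$, $\phi_t$ and $p$ have no jump at $t=0$, and \eqref{across} will follow once we show that $c_+=c_-$.

Multiplying the equation for $\phi$ by $\psi/t^2$ and using \eqref{eq:psi}, we get
\begin{equation}\label{green}
\partial_t\Big(\frac{\psi\phi_t-\phi\psi'}{t^2}\Big)+\gamma''\frac{\psi^2}{t^2}+\frac{\chi_{ss}\psi}{t}=\frac{g\psi}{t^2}.
\end{equation}
Since $\psi'/t=-q_*+O(t^2)$, the quotient in brackets equals $\gamma''/t+c_\pm+o(1)$ as $t\to0^\pm$. An integration by parts gives $\int_{|t|>\eps}\psi^2t^{-2}dt=2/\eps-\kappa+o(1)$. We integrate \eqref{green} over $|t|>\eps$. There is no contribution from infinity, as $\psi$ decays exponentially, and the terms of order $1/\eps$ cancel. In the limit,
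$$
c_--c_+-\kappa\gamma''+\ell(\chi)''=-\kappa\,\Pi g .
$$
As $\kappa\gamma-\ell(\chi)=\kappa A$ and $A''=\Pi g$, this gives $c_+=c_-$.

\medskip

\textit{Step (iii): pointwise estimates.} Let $\nu\in\{0,\mu\}$ and $N_\nu(g)\le1$, so that $\|\chi\|_X\le C$. By \eqref{across}, $\varphi=\K g$ solves $\Delta\varphi=2\varphi_t/t+q\varphi+\tilde g$ in $\R^2$. On the unit ball centred at $(0,t)$, both $\varphi$ and the right-hand side have $L^2$ norm at most $C(1+|t|)$. By elliptic estimates and the Sobolev embedding, $\varphi$ is continuous and $|\varphi(0,t)|\le C(1+|t|)$. Applying this to the translates of $g$ gives
$$
|\varphi(s,t)|\le C(1+|t|)\,e^{\nu|s|}.
$$
Choose $T$ with $q\ge1$ for $|t|\ge T$. Lemma \ref{l:mp}, applied to $C'\cosh(\nu s)\pm\varphi$ in $\{|t|>T\}$ with $C'$ large, removes the factor $1+|t|$. This proves (i). \qed

\subsection{Proof of Lemma \ref{l:ode}}

Denote the right-hand side of the equation by $P_\lambda(\alpha,\alpha')$. For small $\eta_0$, the function $P_\lambda(\cdot,0)$ has a unique zero $\alpha_+$ in $[0.9,1.1]$ and a unique zero $\alpha_-$ in $[-1.1,-0.9]$. Both are continuous in $\lambda$.

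We look for an orbit $\alpha'=Z_+(\alpha)=(\alpha_+-\alpha)\,y(\alpha)$ over $[0,\alpha_+)$, by solving
\begin{equation}\label{Z}
Z_+(\alpha)^2=-2\int_\alpha^{\alpha_+}P_\lambda(x,Z_+(x))\,dx .
\end{equation}
Subtracting $P_\lambda(\alpha_+,0)=0$ in the integral, this becomes
$$
y(\alpha)^2=\frac{3\alpha_+^2+2\alpha_+\alpha+\alpha^2}{2}-1-\frac{2}{(\alpha_+-\alpha)^2}\int_\alpha^{\alpha_+}\big[E_\lambda(x,(\alpha_+-x)y(x))-E_\lambda(\alpha_+,0)\big]dx .
$$
The polynomial part takes values in $[1/5,3]$. For continuous $y:[0,\alpha_+)\to[1/3,2]$, the last term is bounded by $3\eta_0$ and is $\eta_0$-Lipschitz in $y$ for the supremum norm. For small $\eta_0$ the contraction principle gives a unique solution in this class. The functions $Z_+^2$ are equi-Lipschitz by \eqref{Z}, so by compactness and uniqueness $Z_+(0)$ is continuous in $\lambda$.

In the same way we find $Z_-$ on $(\alpha_-,0]$, with $Z_-/(\alpha-\alpha_-)\in[1/3,2]$. Then
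$$
\tfrac12\big(Z_-(0)^2-Z_+(0)^2\big)=W_0(\alpha_+)-W_0(\alpha_-)+\lambda(\alpha_+-\alpha_-)+O(\eta_0).
$$
Since $0\le W_0(\alpha_\pm)\le0.02$, this has opposite signs at $\lambda=\pm1/10$, and so it vanishes for some $\lambda$. If $E_0$ is odd in $\alpha_0$, it vanishes at $\lambda=0$ by symmetry.

For this $\lambda$ the two pieces form a positive function $Z$ on $(\alpha_-,\alpha_+)$, comparable to $\min_\pm|\alpha-\alpha_\pm|$, with $ZZ'=P_\lambda(\alpha,Z)$. A solution to $\alpha'=Z(\alpha)$ is the required orbit. The bound on $\alpha''$ follows from $|P_\lambda(\alpha,Z)|\le C(\min_\pm|\alpha-\alpha_\pm|+Z)$. \qed

\section{Appendix}

Here we prove Proposition \ref{p:deg}. Let $U_0$ be a profile of order $m$ for $W_0$, given by Lemma \ref{l:prof}, and let $V_0$, $q_0$, $\psi_0$ be the associated functions. By \eqref{expU}, $V_0=m\beta t^{m-2}(1+O(t^2))$. We modify $V_0$ for $|t|\le2\eps$, and then recover the potential from \eqref{eq:V}.

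\medskip

\textit{Step (i): the new profile.} Set $q_*=f_0'(a)$ if $m=2$, and $q_*=0$ if $m=3$. Let $V_*$ solve $V_*''=q_*V_*$ with the same Cauchy data as $V_0$ at $t=0$. Then $V_*-V_0$ vanishes at $0$ to order at least $6-m$.

On $C_c^\infty((1,2))$ consider the functionals
$$
I_1(\theta)=\int\tau\,\theta\,d\tau,\qquad I_2(\theta)=\int\frac{\theta''}{\tau^m}\,d\tau,\qquad I_3(\theta)=\int\frac{\theta''}{\tau}\,d\tau .
$$
Their kernels are $\tau$, $m(m+1)\tau^{-m-2}$ and $2\tau^{-3}$, so they are linearly independent. Fix $\theta_1,\theta_2,\theta_3$ with $I_i(\theta_j)=\delta_{ij}$, and let $\theta=\sum\lambda_j\theta_j$, with the $\lambda_j$ in a bounded set. Let $\zeta$ be smooth, with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$. For $t\ge0$ define
$$
V=V_0+\zeta(t/\eps)(V_*-V_0)+m\beta\,\eps^{5-m}\,\theta(t/\eps),\qquad U(t)=a+\int_0^t\tau V(\tau)\,d\tau ,
$$
and extend $U$ with the parity of $U_0$. Since
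$$
\int_0^{2\eps}t\,(V-V_0)\,dt=O(\eps^{8-m})+m\beta\,\eps^{7-m}\lambda_1,
$$
there is $\lambda_1=O(\eps)$, independent of $\lambda_2$ and $\lambda_3$, for which $U=U_0$ on $[2\eps,\infty)$.

For small $\eps$ we have $V=m\beta t^{m-2}(1+O(\eps))>0$ on $(0,2\eps]$. The function $q:=V''/V$ equals $q_*$ on $(0,\eps/2]$ and $q_0$ on $[2\eps,\infty)$, while
\begin{equation}\label{qeps}
q(\eps\tau)-q_*=\eps^{5-2m}\Big(\frac{\theta''(\tau)}{\tau^{m-2}}+O(\eps)\Big)\qquad\hbox{for }\tfrac12\le\tau\le2 .
\end{equation}

\medskip

\textit{Step (ii): the new potential.} Define $f$ on $[a,1)$ by $f(U(t))=tV'(t)-V(t)$. Then $f(a)=f_0(a)$ and $f'(U)=q$. So $f$ is affine with slope $q_*$ near $a$, and $f=f_0$ on $[U_0(2\eps),1)$. Set $f=f_0$ on $[1,\infty)$ and, if $m=2$,
$$
f(u)=f_0(u)+\zeta\Big(\frac{a-u}{\eps}\Big)\big(f_0(a)+q_*(u-a)-f_0(u)\big)\qquad\hbox{for }0\le u\le a .
$$
Extend $f$ as an odd function, and let $W(u)=\int_1^uf$. Then $W$ is smooth and even, $U$ is a profile of order $m$ for $W$, and (i) holds.

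If $m=2$, \eqref{qeps} gives $\|f-f_0\|_{C^1}=O(\eps)$. If $m=3$, then $f-f_0$ is supported in $|u|\le U_0(2\eps)=O(\eps^3)$, where $|f'|\le C/\eps$, so $\|f-f_0\|_{L^\infty}=O(\eps^2)$. For small $\eps$, therefore, $W$ is a double-well potential satisfying \eqref{close2} or \eqref{close3} respectively.

\medskip

\textit{Step (iii): choice of $\lambda_2$.} We normalize the decaying solution to \eqref{eq:psi}, for the moment, by $\psi=\psi_0$ on $[2\eps,\infty)$. The function $\tilde\psi(\tau)=\psi(\eps\tau)$ solves $\tilde\psi''-2\tilde\psi'/\tau=O(\eps)\tilde\psi$ on $[1/2,2]$, with Cauchy data $(1,0)+O(\eps^2)$ at $\tau=2$. Hence
\begin{equation}\label{psieps}
\psi=1+O(\eps),\qquad\psi'=O(1)\qquad\hbox{on }[\eps/2,2\eps].
\end{equation}
Let $\psi_*$ be the even solution to \eqref{eq:psi} with $q_*$ in place of $q$ and $\psi_*(0)=1$. Set
$$
D(t)=\frac{\psi'\psi_*-\psi\psi_*'}{t^2},\qquad\hbox{so that}\qquad D'=\frac{(q-q_*)\psi\psi_*}{t^2}.
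$$
Then $\psi$ is even if and only if $D(\eps/2)=0$.

The value $D(2\eps)$ is computed from $\psi_0$. The function $(q_0-q_*)/t^2$ is bounded if $m=2$, and is $O(t^{-2})$ if $m=3$. In both cases $\eps^{2m-4}D(2\eps)$ has a finite limit $D_0$, independent of $\theta$. By \eqref{qeps} and \eqref{psieps},
$$
\eps^{2m-4}D(\eps/2)\to D_0-I_2(\theta)=D_0-\lambda_2\qquad\hbox{as }\eps\to0,
$$
uniformly for bounded $\lambda_2,\lambda_3$. For fixed $\lambda_3$ and small $\eps$, the intermediate value theorem gives $\lambda_2\in[D_0-1,D_0+1]$ with $D(\eps/2)=0$. This proves (ii).

\medskip

\textit{Step (iv): choice of $\lambda_3$.} The two expressions for $\kappa$ agree by \eqref{eq:psi}, and their sign does not depend on the normalization of $\psi$.

If $m=2$, take $\lambda_3=0$. Here $V$ is a positive solution to $V''=qV$ on all of $\R$, so the form $\int(\xi'^2+q\xi^2)$ is non-negative on $H^1(\R)$. If $\kappa$ were zero, $\psi$ would minimize this form and solve $\psi''=q\psi$. Then \eqref{eq:psi} would give $\psi'\equiv0$, which is impossible.

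If $m=3$, then $q=0$ and $\psi$ is constant on $[0,\eps/2]$. By \eqref{qeps} and \eqref{psieps},
$$
\int_0^\infty(\psi'^2+q\psi^2)\,dt\to\int_0^\infty(\psi_0'^2+q_0\psi_0^2)\,dt+\lambda_3\qquad\hbox{as }\eps\to0 .
$$
We fix $\lambda_3$ so that this limit is positive, and then take $\eps$ small. This proves (iii). \qed

\end{document}
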